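\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\supp}{\operatorname{sp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[The bounded complex is a ball]
{A short proof that the bounded complex of a uniform affine
oriented matroid is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dong~\cite{D08} proved that the bounded complex of a uniform affine
oriented matroid is a $PL$ ball. We give a short proof, which needs
only that the element at infinity is in general position.
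\end{abstract}

\maketitle

\section{Introduction}

Finitely many affine hyperplanes cut Euclidean space into convex
cells, and the cells of finite diameter make up the {\em bounded
complex} of the arrangement. An affine oriented matroid is a
combinatorial model of an arrangement in which the hyperplanes may
bend. It too has a bounded complex, which is a regular cell complex.

Questions about the shape of this complex were first raised by
Zaslavsky~\cite{Za}. It is always contractible, by work of
Ziegler~\cite{Zi} for hyperplanes and of Bj\"orner and Ziegler in
general (see \cite[Theorem 4.5.7]{BLSWZ}), and Dong~\cite{D06}
showed that it is pure and collapsible. It can fail to be a ball:
two parallel lines, together with two further lines that cross
between them, enclose a bow tie. Zaslavsky conjectured that simple
arrangements do give balls, and Dong~\cite{D08} proved that the
bounded complex of every uniform affine oriented matroid is a
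piecewise-linear ($PL$) ball. Okazaki and Yanagawa~\cite{OY} later
considered the weaker hypothesis that the element at infinity is in
general position. Using commutative algebra they showed that the
bounded complex is then a homology manifold with boundary, and they
deduced that it is a ball in dimension two and for arrangements in
$\mathbb{R}^3$.

Dong's proof, the only one known to us, runs as follows. The
unbounded regions around a given bounded cell are shelled with the
help of a tope poset at infinity. Newman's theorem on the complement
of a ball in a sphere, applied in each link, then shows that the
bounded complex is a $PL$ manifold. Finally the collapsibility
theorem of~\cite{D06} is combined with the theorem that a
collapsible $PL$ manifold is a ball.

We keep Dong's idea of studying the unbounded regions and passing to
the complement, but we use it only once, on the whole arrangement.
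View the affine space as the northern hemisphere of a sphere, extend
the arrangement to the sphere, and {\em erase the equator}. Leave
aside the trivial case in which all hyperplanes share a point. By
general position each unbounded cell now reaches into the south,
while the bounded cells are unchanged. So the bounded complex is the
complement of the set $\K$ of cells that meet a convex set, namely
the open southern hemisphere. A hyperplane through $\K$ splits it
into two halves and a wall, and each of these again consists of the
cells that meet a convex set. By induction $\K$ is the interior of a
$PL$ ball, and by Newman's theorem its complement is a $PL$ ball.

Apart from elementary facts about oriented matroids, we quote only
three textbook results: an oriented matroid is a $PL$ sphere, two
balls glued along a boundary ball form a ball, and Newman's theorem.
We construct no shelling or collapse, examine no links, and use no
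result of \cite{D06} or~\cite{D08}. The argument works under the
hypothesis of~\cite{OY}, and so it also proves
\cite[Conjecture 5.1]{D08}. Induction by cutting along a hyperplane
and regluing is a classical device, which Edmonds and
Mandel~\cite{Ma} used to prove the sphericity theorem itself. The
sets to which we apply it are examples of the complexes of oriented
matroids of Bandelt, Chepoi and Knauer~\cite{BCK}, who also
decompose such systems along hyperplanes.

Section 2 fixes notation. In Section 3 we state the theorem and
reduce it to a lemma about convex sets of covectors, which is proved
in Section 4. Section 5 returns to the conjectures of~\cite{D08}.

\section{Affine oriented matroids}

Our reference for oriented matroids is \cite[Chapters 3 and
4]{BLSWZ}. Let $E$ be a finite set. A sign vector
$X\in\{+,-,0\}^E$ has {\em zero set} $z(X)=\{e: X_e=0\}$ and {\em
support} $\supp(X)=E\setminus z(X)$. The {\em composition}
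$X\circ Y$ agrees with $X$ on $\supp(X)$ and with $Y$ on $z(X)$. We
put $S(X,Y)=\{e: X_e=-Y_e\neq 0\}$, and we write $X\leq Y$ if $Y$
agrees with $X$ on $\supp(X)$. In particular $X\leq X\circ Y$.

\begin{definition}
A set $\L\subseteq\{+,-,0\}^E$ is the set of {\em covectors} of an
{\em oriented matroid} $(E,\L)$ if
\begin{enumerate}
\item[(L0)] it contains the zero vector;
\item[(L1)] it is closed under negation;
\item[(L2)] it is closed under composition;
\item[(L3)] for all $X,Y\in\L$ and $e\in S(X,Y)$, some $Z\in\L$
vanishes at $e$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{enumerate}
We say that a vector $Z$ as in (L3) {\em eliminates} $e$ between $X$
and $Y$.
\end{definition}

The zero sets of the covectors are the flats of a matroid on $E$,
whose rank $r$ is the {\em rank} of $\L$. An element $e$ is a {\em
loop} if all covectors vanish at $e$, and a {\em coloop} if some
covector has support $\{e\}$. If $e$ is not a coloop, the
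restrictions of the covectors to $E\setminus\{e\}$ form an oriented
matroid of rank $r$, the {\em deletion} of $e$. If $e$ is not a
loop, then
$$
\L_{e=0}=\{X\in\L: X_e=0\}
$$
is an oriented matroid of rank $r-1$. It is the {\em contraction}
$\L/e$, with $e$ retained as a loop.

An {\em affine oriented matroid} $(E,\L,g)$ is an oriented matroid
with a chosen non-loop $g$, the {\em element at infinity}. Its {\em
bounded complex} is the poset
$$
\L^{++}=\{X\in\L\setminus\{0\}:\ Y_g=+\ \text{for all $Y\in\L$
with $0<Y\leq X$}\}.
$$
We write a sign vector $X$ on $E$ as a pair $(W,s)$, where $W$ is
its restriction to $E\setminus\{g\}$ and $s=X_g$.

We say that $g$ is in {\em general position} if $F\setminus\{g\}$ is
a flat for every flat $F\neq E$. (This is the notion used
in~\cite{OY}, except that we allow $g$ to be a coloop.) An oriented
matroid is {\em uniform} if its flats other than $E$ are exactly the
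sets of size less than $r$. So in a uniform affine oriented matroid
$g$ is in general position. The hypothesis enters our proof only
through the following observation.

\begin{lemma}\label{push}
Suppose that $g$ is in general position. If $(W,0)$ is a nonzero
covector, then $(W,-)$ is a covector.
\end{lemma}

\begin{proof}
Let $X=(W,0)$. Since $z(X)$ is a flat other than $E$, some covector
$Y$ has $z(Y)=z(X)\setminus\{g\}$. By (L1) we may take $Y_g=-$, and
then $X\circ Y=(W,-)$.
\end{proof}

\section{Outline of the proof}

A {\em $PL$ $d$-ball} is a simplicial complex that is $PL$
homeomorphic to a $d$-simplex, and a {\em $PL$ $d$-sphere} is one
that is $PL$ homeomorphic to the boundary of a $(d+1)$-simplex. The
{\em interior} of a ball $B$ is $\Int B=B\setminus\partial B$; a
point is its own interior. When a $d$-ball lies in a $d$-sphere,
this is also its topological interior in the sphere. We apply these
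terms to a poset $P$ through its {\em order complex} $\Delta(P)$,
the complex of chains of $P$. For the face poset of a regular cell
complex, $\Delta(P)$ is the barycentric subdivision.

The uniform case of the following statement is Dong's theorem.

\begin{theorem}\label{main}
Let $(E,\L,g)$ be an affine oriented matroid of rank $r$ which is
uniform or, more generally, has $g$ in general position. Then
$\L^{++}$ is a $PL$ ball. It is a point if $g$ is a coloop, and has
dimension $r-1$ otherwise.
\end{theorem}

Here are the results that we quote. The first is the sphericity
theorem of Folkman and Lawrence~\cite{FL} and of Edmonds and
Mandel~\cite{Ma}; see \cite[Theorem 4.3.3 and Proposition
4.7.26]{BLSWZ}.

\begin{proposition}\label{sphere}
The nonzero covectors of an oriented matroid of rank $r\geq 1$ form
the face poset of a regular cell complex. This complex is a $PL$
$(r-1)$-sphere, and its closed cells are $PL$ balls.
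\end{proposition}

We identify a nonzero covector $X$ with its {\em open} cell, that
is, with the union of the open simplices of
$\Delta(\L\setminus\{0\})$ whose largest vertex is $X$. A set $\K$
of nonzero covectors is then a subset of the sphere. Its closure is
the subcomplex
$$
[\K]=\{Y\in\L:\ 0<Y\leq X\ \text{for some}\ X\in\K\}.
$$
Since $\L_{e=0}$ is an order ideal of $\L$, a nonzero member of
$\L_{e=0}$ has the same cell, with the same closure, in both
oriented matroids.

The other two results belong to basic $PL$ topology; see
\cite[Theorem 4.7.21]{BLSWZ} or \cite[Chapter 3]{RS}. In each, the
balls are subcomplexes of a common simplicial complex.

\begin{proposition}\label{PL}\
\begin{enumerate}
\item If two $PL$ $d$-balls $B_1$ and $B_2$ intersect in a $PL$
$(d-1)$-ball $D\subseteq\partial B_1\cap\partial B_2$, then
$B_1\cup B_2$ is a $PL$ $d$-ball.
\item {\rm (Newman)} If $B$ is a $PL$ $d$-ball in a $PL$ $d$-sphere
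$\Sigma$, then $\Sigma\setminus\Int B$ is a $PL$ $d$-ball.
\end{enumerate}
\end{proposition}

\begin{remark}
In part (1), the boundary of $B_1\cup B_2$ is generated by the
$(d-1)$-simplices that lie in only one $d$-simplex. These are the
$(d-1)$-simplices of $\partial B_1$ and $\partial B_2$ not in $D$.
So the boundary is $(\partial B_1\cup\partial B_2)\setminus\Int D$,
and
\begin{equation}\label{interior}
\Int(B_1\cup B_2)=\Int B_1\cup\Int D\cup\Int B_2.\tag{$*$}
\end{equation}
\end{remark}

The next definition is modeled on the set of cells of an arrangement
that meet a given open convex set.

\begin{definition}
Let $(E,\L)$ be an oriented matroid. A nonempty set
$\K\subseteq\L\setminus\{0\}$ is {\em open convex} in $\L$ if
\begin{enumerate}
\item[(O)] $X\in\K$ and $X\leq Y\in\L$ imply $Y\in\K$;
\item[(C)] for all $X,Y\in\K$ and $e\in S(X,Y)$, some member of $\K$
eliminates $e$ between $X$ and $Y$.
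\end{enumerate}
\end{definition}

\begin{lemma}\label{key}
If $\K$ is open convex in an oriented matroid of rank $r$, then
$[\K]$ is a $PL$ $(r-1)$-ball with interior $\K$.
\end{lemma}

We postpone the proof to Section 4 and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
If $g$ is a coloop, then $(0,+)\in\L^{++}$. No covector $(W,+)$ with
$W\neq 0$ is in $\L^{++}$, because eliminating $g$ between $(W,+)$
and $(0,-)$ gives the covector $(W,0)$. So $\L^{++}$ is a point.

Now suppose that $g$ is not a coloop. Let $\L'$ be the deletion of
$g$, which has rank $r$, and put
$$
\K=\{W: (W,-)\in\L\},\qquad \B=\L'\setminus(\K\cup\{0\}).
$$
The set $\K$ is open convex in $\L'$. Indeed, it is nonempty because
$g$ is not a loop, and $0\notin\K$ because $g$ is not a coloop. If
$V\in\K$ and $V\leq W$ with $(W,s)\in\L$, then
$(V,-)\circ(W,s)=(W,-)$, which gives (O). Axiom (L3) applied to
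covectors $(V,-)$ and $(W,-)$ preserves the sign at $g$, which gives
(C). By Lemma~\ref{key}, $\K$ is the interior of a $PL$ $(r-1)$-ball
in the $PL$ $(r-1)$-sphere $\L'\setminus\{0\}$. By
Proposition~\ref{PL}(2), the complementary subcomplex $\B$ is a $PL$
$(r-1)$-ball.

It remains to check that $\L^{++}=\{(W,+): W\in\B\}$, for then the
posets $\L^{++}$ and $\B$ are isomorphic.

Let $(W,+)\in\L^{++}$. Then $W\neq 0$, as $g$ is not a coloop. If
$W$ were in $\K$, eliminating $g$ between $(W,+)$ and $(W,-)$ would
give the nonzero covector $(W,0)<(W,+)$, a contradiction. Hence
$W\in\B$.

Conversely let $W\in\B$, and consider any nonzero covector $(V,s)$
with $V\leq W$. By (O) we have $V\notin\K$. This excludes $s=-$, and
by Lemma~\ref{push} it excludes $s=0$. So $s=+$. The case $V=W$
shows that $(W,+)\in\L$, and the general case shows that
$(W,+)\in\L^{++}$.
\end{proof}

\section{Open convex sets of covectors}

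\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on the number of elements of $\K$, for all oriented
matroids $\L$ at once. Note that by (O), $X\circ Y\in\K$ whenever
$X\in\K$ and $Y\in\L$.

{\em Case 1}: $S(X,Y)=\emptyset$ for all $X,Y\in\K$. Let $X\in\K$
and $Y\in\L$. The members $X\circ Y$ and $X\circ(-Y)$ of $\K$ have
opposite nonzero signs on $\supp(Y)\setminus\supp(X)$, so
$\supp(Y)\subseteq\supp(X)$. Thus the members of $\K$ are maximal
covectors with a common support. As they never have opposite signs,
they coincide. So $\K$ is a single open $(r-1)$-cell, and the claim
follows from Proposition~\ref{sphere}.

{\em Case 2}: There are $X,Y\in\K$ and $e\in E$ with $X_e=+$ and
$Y_e=-$. Split $\K$ into the three sets
$$
\K_s=\{Z\in\K: Z_e=s\},\qquad s\in\{+,-,0\}.
$$
By (C) all three are nonempty, so each is smaller than $\K$. Each
satisfies (C), since elimination between two vectors with the same
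entry at $e$ preserves that entry. Moreover $\K_+$ and $\K_-$
satisfy (O) in $\L$, and $\K_0$ satisfies (O) in $\L_{e=0}$, which
has rank $r-1$. (In particular $r\geq 2$, since $\L_{e=0}$ has a
nonzero covector.) By induction $[\K_+]$ and $[\K_-]$ are $PL$
$(r-1)$-balls, $[\K_0]$ is a $PL$ $(r-2)$-ball, and
$\Int[\K_s]=\K_s$ for each $s$.

We claim that
$$
[\K_+]\cap[\K_-]=[\K_0].
$$
Every $Z\in\K_0$ lies below both $Z\circ X\in\K_+$ and
$Z\circ Y\in\K_-$, which gives one inclusion. For the other, let a
nonzero covector $W$ lie below $U\in\K_+$ and $V\in\K_-$. By (C),
some $Z\in\K_0$ eliminates $e$ between $U$ and $V$. Both $U$ and $V$
agree with $W$ on $\supp(W)$, hence so does $Z$. Thus $W\leq Z$,
and the claim follows.

The claim shows that $[\K]=[\K_+]\cup[\K_-]$. All covectors in
$[\K_0]$ vanish at $e$, so $[\K_0]$ misses the interiors $\K_+$ and
$\K_-$ of these two balls and lies in the boundary of each. By
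Proposition~\ref{PL}(1) and~\eqref{interior}, $[\K]$ is a $PL$
$(r-1)$-ball with interior $\K_+\cup\K_0\cup\K_-=\K$.
\end{proof}

\begin{remark}
In the terminology of~\cite{BCK}, the set $\K$ in the proof of
Theorem~\ref{main} is a fiber of $\L$. That fibers satisfy (C) and
(O) is observed in~\cite{BCK} and by Marc \cite[Lemma 3.2]{Mc},
respectively. Our description of $\L^{++}$ as the complement of $\K$
is a variant of the test for boundedness in \cite[Corollary
4.3]{D08}, with the deletion of $g$ in place of the contraction.
\end{remark}

\section{Final remarks}

Dong \cite[Conjecture 5.1]{D08} proposed the following statement as
an oriented matroid version of Zaslavsky's conjecture on
arrangements without parallelism.

\begin{corollary}
The bounded complex of $(E,\L,g)$ is a $PL$ ball whenever $\L/g$ is
uniform.
\end{corollary}

\begin{proof}
Let $F\neq E$ be a flat containing $g$. Then $F\setminus\{g\}$ is a
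proper flat of the uniform contraction, so it is independent there.
Hence $F$ is independent in the matroid of $\L$. Every subset of an
independent flat is a flat, so $g$ is in general position and
Theorem~\ref{main} applies.
\end{proof}

The complex $\B$ of Section 3 is a $PL$ $(r-1)$-ball whenever $g$ is
neither a loop nor a coloop. General position serves only to
identify it with $\L^{++}$. For the bow tie of the introduction,
$\B$ is the whole strip between the two parallel lines, closed up by
two points at infinity.

Our argument does not decide whether the bounded complex of a
uniform affine oriented matroid is shellable, since Newman's theorem
provides no shelling of the complementary ball. Nor does it settle
\cite[Conjecture 5.2]{D08} on simplicial affine oriented matroids,
where $g$ need not be in general position.

\end{document}
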